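# A short proof that quasi-Hamiltonian spaces carry a Liouville form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alekseev, Meinrenken and Woodward proved that, on a space with group-valued moment map, the top-degree part of $e^\omega\Phi^*\mathcal T$ is a volume form, and they compared it with the top power of $\omega$. We give a one-page proof of both statements. It uses no pure spinors, no Dirac geometry and no closed formula for $\mathcal T$. As a by-product, the Liouville measure is the square root of the determinant of $\omega$ plus half the pulled-back metric.

## 1. The theorem, earlier proofs, and what is new

### Setting

We follow the conventions of [AMW]. Let $G$ be a compact Lie group, possibly disconnected, with an invariant inner product on its Lie algebra $\mathfrak g$. Let $\theta^L,\theta^R$ be the Maurer–Cartan forms. On a $G$-manifold $M$, put $\xi_M(m)=\frac{d}{ds}\big|_{s=0}\exp(-s\xi).m$. A subscript $[k]$ denotes the component of degree $k$.

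A *group-valued Hamiltonian* (or *quasi-Hamiltonian*) $G$-manifold [AMM] is a $G$-manifold $M$ with an invariant 2-form $\omega$ and an equivariant map $\Phi:M\to G$ such that

$$\iota(\xi_M)\omega=\tfrac12\Phi^*(\theta^L+\theta^R)\cdot\xi, \tag{1}$$

$$\ker\omega_m=\{\xi_M(m):\ \operatorname{Ad}_{\Phi(m)}\xi=-\xi\}, \tag{2}$$

and $d\omega$ is the pull-back of the Cartan 3-form. We will not need the last condition.

The Clifford algebra $\operatorname{Cl}(\mathfrak g)$ has the relations $\xi\zeta+\zeta\xi=\xi\cdot\zeta$. We identify it with $\wedge\mathfrak g$ as a vector space by the symbol map. Thus, for an orthonormal basis $e_i$ and $I=\{i_1<\dots<i_k\}$,

$$e_I=e_{i_1}\cdots e_{i_k}=e_{i_1}\wedge\dots\wedge e_{i_k}.$$

Write $x\mapsto\bar x$ for the parity automorphism and $\iota_\xi$ for contraction with $\xi$. Then

$$\xi x=\xi\wedge x+\tfrac12\iota_\xi x,\qquad \bar x\,\xi=\xi\wedge x-\tfrac12\iota_\xi x, \tag{3}$$

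as one sees by taking $\xi=e_i$ and $x=e_I$. The first formula also shows that the identification does not depend on the basis.

The group $\operatorname{Pin}(\mathfrak g)$ is generated by the vectors whose Clifford square is $1$. It is a double cover of $\operatorname O(\mathfrak g)$, and each such vector covers the reflection in its orthogonal hyperplane. By definition, $t$ covers $A$ when

$$(A\xi)\,t=\bar t\,\xi\qquad\text{for all }\xi\in\mathfrak g. \tag{4}$$

Let $x\mapsto x^\top$ be the anti-automorphism that reverses products of vectors. For $t\in\operatorname{Pin}(\mathfrak g)$ we have $\bar t=\pm t$ and $t^{-1}=t^\top$. In particular, $(t^{-1})_{[0]}=t_{[0]}$.

Suppose that $\operatorname{Ad}$ lifts to a homomorphism $\tau:G\to\operatorname{Pin}(\mathfrak g)$. The smooth form $\mathcal T\in\Omega(G)$ is obtained at $g$ from $\tau(g)\in\wedge\mathfrak g$ by substituting $\frac12\theta^R\cdot e_i$ for $e_i$.

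**Theorem 1** ([AMW, Theorem 3.1]). *Let $(M,\omega,\Phi)$ be a group-valued Hamiltonian $G$-manifold of dimension $n$, and let $\Gamma=e^\omega\Phi^*\mathcal T$. Then $\Gamma_{[n]}$ is a volume form. Where $\omega$ is non-degenerate,*

$$\Gamma_{[n]}=\pm\frac{(e^\omega)_{[n]}}{\big|\det\frac{1+\operatorname{Ad}_\Phi}{2}\big|^{1/2}}. \tag{5}$$

The sign depends on the lift. We will see that at $m$ it is the sign of $\tau(\Phi(m))_{[0]}$.

### Earlier proofs

The original proof [AMW, §3.2] evaluates $\Gamma_{[n]}$. It splits both $\mathfrak g$ and $T_mM$ into three summands, imports a Gaussian formula for the symbol of a Spin element, and combines Cayley transforms and determinants on the summands.

The simplest earlier proof I know is due to Alekseev, Bursztyn and Meinrenken [ABM]. It is presented in Meinrenken's lectures [M] and was adapted to twisted conjugation by Zerouali [Z]. It also covers indefinite metrics. It obtains non-vanishing from four facts:

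1. $\mathcal T$ is a pure spinor whose null space is a Lagrangian complement to the Cartan–Dirac structure.
2. The axioms make $(\Phi,\omega)$ a strong Dirac morphism.
3. Such a morphism pulls a pure spinor for a complement back to a non-zero pure spinor for a complement.
4. Two pure spinors pair non-trivially exactly when their null spaces are transverse (Cartan–Chevalley).

### What is new

Both earlier proofs study the particular form $\mathcal T$. We let the form on $G$ vary, and show that

> for every form $\beta$ on $G$, the top-degree part of $e^\omega\Phi^*\beta$ is an explicit multiple of $\Gamma_{[n]}$.

To prove that $\Gamma_{[n]}\ne0$ at a point, it then suffices to find one $\beta$ with non-zero top-degree part, and a monomial will do. The choice $\beta=1$ gives (5). So one identity yields both halves of the theorem. None of the four facts above is used, and the non-vanishing needs no Clifford theory beyond (3) and (4).

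The contraction formula (7) below is known in other forms. It appears in [AM, §5.3], is used in [AMW, §3.3] to study fusion, and is part of the identification of spinor modules in [ABM]. We derive it from the Leibniz rule. Our contribution is the direct deduction of Theorem 1 from it.

Section 2 is the complete proof. Sections 3 and 4 contain supplements that the proof does not need.

## 2. Proof of Theorem 1

Fix $m\in M$, and evaluate all forms and vector fields at $m$. Put

$$V=T_mM,\qquad A=\operatorname{Ad}_{\Phi(m)},\qquad t=\tau(\Phi(m)),\qquad \theta=\Phi^*\theta^R:V\to\mathfrak g.$$

Let $p:\wedge\mathfrak g\to\wedge V^*$ be the homomorphism of exterior algebras with $p(\xi)=\frac12\theta\cdot\xi$. Define the linear map

$$\ell:\wedge\mathfrak g\to\wedge^nV^*,\qquad \ell(x)=\big(e^\omega p(x)\big)_{[n]}.$$

Then $\ell(t)=\Gamma_{[n]}$ and $\ell(1)=(e^\omega)_{[n]}$. Since $\Phi^*\theta^L=A^{-1}\theta$, the equivariance of $\Phi$ and condition (1) give

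$$\theta(\xi_M)=A\xi-\xi,\qquad \iota(\xi_M)\omega=p(A\xi+\xi). \tag{6}$$

**Step 1: every value of $\ell$ is a multiple of $\Gamma_{[n]}$.** The Leibniz rule and (6), followed by (3), give

$$
\begin{aligned}
\iota(\xi_M)\big(e^\omega p(x)\big)
&=e^\omega p\big((A\xi+\xi)\wedge x+\tfrac12\iota_{A\xi-\xi}\,x\big)\\
&=e^\omega p\big((A\xi)\,x+\bar x\,\xi\big).
\end{aligned}\tag{7}
$$

A contraction has no component of top degree. Hence $\ell\big((A\xi)x+\bar x\xi\big)=0$.

Take $x$ to be a Clifford product $tz$. By (4) and (3),

$$(A\xi)\,tz+\bar t\,\bar z\,\xi=\bar t\,(\xi z+\bar z\xi)=\pm2\,t\,(\xi\wedge z).$$

The elements $\xi\wedge z$ span the part of $\wedge\mathfrak g$ of positive degree. Therefore $\ell(ty)=y_{[0]}\,\ell(t)$ for every $y$. Equivalently,

$$\boxed{\ \ell(x)=(t^{-1}x)_{[0]}\;\Gamma_{[n]}\quad\text{for all }x\in\wedge\mathfrak g.\ } \tag{8}$$

**Step 2: some value of $\ell$ is non-zero.** Let $K=\ker\omega$. By (2), each $v\in K$ equals $\xi_M$ for some $\xi$ with $A\xi=-\xi$. Then $\theta(v)=-2\xi$ by (6). So $\theta$ is injective on $K$, and we can choose $I$ such that the covectors $p(e_i)$, $i\in I$, restrict to a basis of $K^*$.

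Let $2r$ be the rank of $\omega$. Then $\omega^r$ is the pull-back of a volume form on $V/K$, while $p(e_I)$ restricts to a volume form on $K$. Hence

$$\ell(e_I)=\tfrac1{r!}\,\omega^r\wedge p(e_I)\neq0.$$

By (8), $\Gamma_{[n]}\ne0$. This proves the first assertion.

**Step 3: the value at $1$.** Taking $x=1$ in (8) gives

$$(e^\omega)_{[n]}=t_{[0]}\,\Gamma_{[n]}. \tag{9}$$

If $\omega$ is non-degenerate, the left side is non-zero, so we may divide by $t_{[0]}$. Formula (5) then follows from the standard identity

$$t_{[0]}^{\,2}=\det\tfrac{1+A}{2}. \tag{10}$$

To check (10), suppose first that $\det A=-1$. Then $t$ is odd and $-1$ is an eigenvalue of $A$, so both sides vanish. If $\det A=1$, then $A$ is a product of rotations by angles $\varphi_j$ in mutually orthogonal planes. Each rotation is a product of two reflections whose normals make the angle $\varphi_j/2$. In an adapted orthonormal basis, therefore,

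$$t=\pm\prod_j\big(\cos\tfrac{\varphi_j}2+2\sin\tfrac{\varphi_j}2\;e_{2j-1}e_{2j}\big). \tag{11}$$

Both sides of (10) equal $\prod_j\cos^2(\varphi_j/2)$. ∎

## 3. Connected groups and indefinite metrics

**Connected groups.** Equation (9) has no sign ambiguity, so it also gives the refinement [AMW, Theorem 3.3]. Let $G$ be connected, and suppose that the half-sum $\rho$ of the positive roots is a weight. This is the standard criterion for $\tau$ to exist. The lift is then unique and takes even values. Hence $\Gamma$ is a canonical even form, and $\Gamma_{[n]}\neq0$ forces $n$ to be even.

Let $\mu$ lie in the Lie algebra of a maximal torus. Normalize the roots so that $\operatorname{Ad}_{\exp\mu}$ has rotation angles $\alpha(\mu)$, $\alpha>0$. By (11) and continuity in $\mu$,

$$\tau(\exp\mu)_{[0]}=\prod_{\alpha>0}\cos\tfrac{\alpha(\mu)}2.$$

By Weyl's formula, the irreducible representation $V_\rho$ has character $\chi_\rho(\exp\mu)=\prod_{\alpha>0}2\cos\frac{\alpha(\mu)}2$. The function $\tau_{[0]}$ is a class function, because $(xy)_{[0]}=(yx)_{[0]}$. Thus $\tau_{[0]}=\chi_\rho/\dim V_\rho$ on $G$, and (9) gives

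$$\Gamma_{[n]}=\frac{\dim V_\rho}{\Phi^*\chi_\rho}\,(e^\omega)_{[n]}\qquad\text{wherever }\Phi^*\chi_\rho\ne0.$$

**Indefinite metrics.** Steps 1 and 2 use neither compactness nor positivity. They apply verbatim to any Lie group with a non-degenerate invariant symmetric form on $\mathfrak g$, using an orthogonal basis. The element $t$ need only be invertible, even or odd, and satisfy (4). Condition (2) enters only through $\ker\omega\cap\ker d\Phi=0$. So the proof also gives the non-vanishing theorem of [ABM] for such groups.

## 4. A by-product: the Liouville measure as a determinant

Let $G$ be compact again, but do not assume that $\tau$ exists. Section 2 used only one lift $t$ of $A$ at one point, and the two lifts differ by a sign. So $\nu=|\Gamma_{[n]}|$ is always a well-defined smooth positive density. This is the *Liouville measure* of [AMW, §3.4].

Identity (8) leads to a formula for $\nu$ without Clifford algebras, valid also where $\omega$ degenerates. Define a bilinear form on $TM$ by

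$$b(v,w)=\omega(v,w)+\tfrac12\,\theta(v)\cdot\theta(w).$$

**Theorem 2.** *For every basis $v_1,\dots,v_n$ of $T_mM$,*

$$\nu(v_1,\dots,v_n)=\big|\det\big(b(v_i,v_j)\big)\big|^{1/2}.$$

For regular conjugacy classes, the right side is, up to normalization, the Born–Infeld density computed in [BRS]. The tensor $b$ is the 2-form counterpart of Ševera's tensor in quasi-Poisson geometry [S], and I claim no novelty for $b$ itself. I have not seen Theorem 2 stated for general $M$.

*Proof.* Use the basis to regard top-degree forms as numbers. Put $u_I=2^{|I|/2}e_I$, so that $(u_I^\top u_J)_{[0]}=\delta_{IJ}$, and write $t=\sum_I c_Iu_I$. From $t^\top t=1$ we get $\sum_I c_I^2=1$. From (8) we get $\ell(u_I)=c_I\Gamma_{[n]}$.

Let $\beta_i=\theta\cdot e_i/\sqrt2$, and let $\beta_I=p(u_I)$ be the corresponding wedge products. Then

$$\Gamma_{[n]}^{\,2}=\sum_I\big(e^\omega\beta_I\big)_{[n]}^{\,2}. \tag{12}$$

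On $V\oplus V$ consider the 2-form

$$\Omega=\omega'-\omega''+\sum_i\beta_i'\wedge\beta_i'',$$

where primes and double primes denote pull-backs from the two summands. Expanding the exponential gives

$$\operatorname{Pf}\Omega=(e^\Omega)_{[2n]}=\sum_{k\equiv n\ (\mathrm{mod}\ 2)}(-1)^{\frac{k(k-1)}2+\frac{n-k}2}\sum_{|I|=k}\big(e^\omega\beta_I\big)_{[n]}^{\,2}.$$

The sign is unchanged when $k$ increases by $2$. So (12) gives $|\operatorname{Pf}\Omega|=\Gamma_{[n]}^{\,2}$.

Let $W$ and $S$ be the matrices of $\omega$ and $\sum_i\beta_i\otimes\beta_i$. Then $b$ has matrix $W+S$, whose transpose is $-(W-S)$. Therefore

$$(\operatorname{Pf}\Omega)^2=\left|\det\begin{pmatrix}W&S\\-S&-W\end{pmatrix}\right|=|\det(W+S)\det(W-S)|=\det(W+S)^2.$$

Hence $\Gamma_{[n]}^{\,2}=|\det(W+S)|$. ∎

As an application, we recover the invariance of $\nu$ under fusion [AMW, §§3.3–3.4]. Let $(M,\omega,(\Phi_1,\Phi_2))$ be a group-valued Hamiltonian $G\times G$-manifold, and put $\lambda=\Phi_1^*\theta^L$ and $\kappa=\Phi_2^*\theta^R$. Its *fusion* is $M$ with the diagonal action, the moment map $\Phi_1\Phi_2$ and the 2-form $\omega-\frac12\lambda\cdot\kappa$. This is a group-valued Hamiltonian $G$-manifold [AMM].

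**Corollary 3.** *Fusion does not change the Liouville measure.*

*Proof.* Since $(\Phi_1\Phi_2)^*\theta^R=\operatorname{Ad}_{\Phi_1}(\lambda+\kappa)$, the bilinear form of the fusion is

$$\tilde b(v,w)=b(v,w)+\kappa(v)\cdot\lambda(w).$$

This is the analogue of the fusion rule in [S]. Let $\xi^1_M$ denote the generating vector fields of the first factor. Equations (6) for $G\times G$ give

$$b(\xi_M^1,w)=\xi\cdot\lambda(w),\qquad \kappa(\xi_M^1)=0.$$

Put $Nv=(\kappa(v))^1_M$. Then $\tilde b(v,w)=b(v+Nv,w)$ and $N^2=0$. So $\det\tilde b=\det b$, and Theorem 2 applies. ∎
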